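\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Aumann agreement with subquadratic communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two Bayesian agents with a common prior receive private signals and wish to make their expectations of a $[0,1]$-valued random variable agree to within $\eps$, with constant probability. Aaronson showed in 2005 that $O(\eps^{-2})$ bits of communication suffice, and asked whether $\Omega(\eps^{-2})$, or at least $\Omega(\eps^{-1})$, bits are ever necessary. We show that the quadratic bound is not tight: for every prior, there is a deterministic protocol using
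\[O\left(\frac{\log\log(1/\eps)}{\eps^{2}\log^{2}(1/\eps)}\right)\]
bits. For independent signals we give a deterministic protocol using $\eps^{-2/3+o(1)}$ bits, which also rules out a linear lower bound in that case.

The proofs obtain fractional states of agreement from saddle points of zero-sum games, and convert them into protocols using the rounding scheme of Jain, Sah, and Sawhney for the covariance loss problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mu$ be a probability distribution on a finite set $\X\times\Y$, called the \emph{prior}, and let $f:\X\times\Y\to[0,1]$. A pair $(x,y)$ is drawn from $\mu$. Alice sees $x$, Bob sees $y$, and both know $\mu$ and $f$. (A random variable which is not determined by the signals may be replaced by its conditional expectation given $(x,y)$.) They then run a communication protocol. Unless stated otherwise, protocols are deterministic, and the \emph{length} of a protocol is the maximum number of bits exchanged. Writing $\Pi$ for the transcript, the protocol achieves \emph{$(\eps,\delta)$-agreement} if
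\[\P\big[\,|\E[f\mid x,\Pi]-\E[f\mid y,\Pi]|>\eps\,\big]\le\delta.\]

Aumann \cite{Aum76} proved that the two expectations coincide once they are common knowledge, and Geanakoplos and Polemarchakis \cite{GP82} showed that announcing them in turn eventually leads to agreement. The amount of communication required was first studied by Aaronson \cite{Aar05}, who showed that
\begin{equation}\label{eq:old}
O\left(\frac{1}{\delta\eps^{2}}\right)
\end{equation}
bits suffice, however large $\X$ and $\Y$ are. The reason is that the expectation of an outside observer is a bounded martingale, and as long as the agents disagree, one of them can move it by about $\eps$. Aaronson also showed that for the protocol in which the agents announce their expectations, the dependence on $\eps$ in \eqref{eq:old} is sharp up to a logarithmic factor. For arbitrary protocols, his lower bound is $\Omega(\log(1/\eps))$. This led him to ask how tight \eqref{eq:old} is, and in particular: \emph{is there a scenario in which every protocol needs $\Omega(\eps^{-2})$, or at least $\Omega(\eps^{-1})$, bits to achieve $(\eps,1/2)$-agreement?}

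Later work has related agreement to accuracy \cite{FNW23}, and has extended \eqref{eq:old} to computationally tractable agents \cite{CGGR25}. However, we know of no improvement to the bound \eqref{eq:old} itself. Our first result shows that no scenario needs $\Omega(\eps^{-2})$ bits, and that \eqref{eq:old} is not tight in either parameter.

\begin{theorem}\label{thm:general}
For every $\mu$ and $f$ and all $\eps,\delta\in(0,1/10)$, there is a protocol achieving $(\eps,\delta)$-agreement whose length is at most
\[\min\left\{C_\delta\,\frac{\log\log(1/\eps)}{\eps^{2}\log^{2}(1/\eps)},\quad C\,\frac{\log(1/\delta)\log\log(1/\delta)}{\eps^{2}}\right\},\]
where $C$ is an absolute constant and $C_\delta$ depends only on $\delta$.
\end{theorem}

When the signals are independent, we can lower the exponent from $2$ to $2/3$. In this case, therefore, both forms of Aaronson's question have a negative answer.

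\begin{theorem}\label{thm:product}
Suppose that $\mu$ is a product distribution. For every $f$ and all $\eps,\delta\in(0,1/10)$, there is a protocol achieving $(\eps,\delta)$-agreement whose length is at most
\[C(\eps\delta)^{-2/3}\log^{5}(1/(\eps\delta)),\]
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
These results do not determine the optimal dependence on $\eps$. We do not improve the logarithmic lower bound, and we leave open whether dependent signals can force $\Omega(\eps^{-1})$ bits. We also make no claim about computational efficiency.
\end{remark}

The rounding step in our proofs is modelled on the solution by Jain, Sah, and Sawhney \cite{JSS22} of the covariance loss problem, which likewise asks for a partition into few sets with well-behaved conditional expectations. They first analyse an idealised partition, in which a point may be split among several sets. They then obtain a genuine partition by giving heavy points their own sets and rounding light points independently and without bias. In Section~\ref{sec:tools}, we adapt this scheme to protocols, which leaves us free to reweight $\X$ and $\Y$ fractionally.

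The benefit is that the possible reweightings form convex sets, so that the minimax theorem applies. We let Alice choose her weights to raise the mean of $f$ and let Bob choose his to lower it. As freedom is gradually transferred from Bob to Alice, the value of this game stays in a short interval, and hence at some stage it barely changes. At such a stage, the agents nearly agree. This is the new ingredient, and it appears in two forms (Propositions~\ref{prop:ratio} and~\ref{prop:caps}). The agents have only a small chance of landing in the resulting state, but they can try repeatedly. The martingale argument is needed only to keep the interval of length $\eta$, at a total cost of about $\eta^{-2}$ bits, and $\eta$ can be taken much larger than $\eps$. We prove Theorem~\ref{thm:general} in Section~\ref{sec:general} and Theorem~\ref{thm:product} in Section~\ref{sec:product}.

\subsection{An application to partitions of bipartite graphs}
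Let $f$ be the adjacency function of a bipartite graph with parts $\X$ and $\Y$, and let $\mu$ be uniform. The transcripts of a protocol partition $\X\times\Y$ into \emph{rectangles} $A\times B$, and on such a rectangle the expectations of the agents are the normalised degrees $\deg_B(x)/|B|$ and $\deg_A(y)/|A|$. Fix $\delta$. By Theorem~\ref{thm:product}, every bipartite graph admits a partition of $\X\times\Y$ into $\exp(\eps^{-2/3+o(1)})$ rectangles such that, for all but a $\delta$ fraction of the pairs $(x,y)$, these two degrees differ by at most $\eps$. For comparison, \eqref{eq:old} gives $\exp(O(\eps^{-2}))$ rectangles.

\section{Pinning and rounding}\label{sec:tools}

The function $f$ is fixed throughout. For a prior $\nu$, we denote its marginals by $\nu(x)$ and $\nu(y)$, and set
\[v(\nu):=\E_\nu f,\qquad \alpha_\nu(x):=\E_\nu[f\mid x],\qquad \beta_\nu(y):=\E_\nu[f\mid y],\]
\[D(\nu):=\E_\nu|\alpha_\nu-v(\nu)|+\E_\nu|\beta_\nu-v(\nu)|.\]
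Both $\alpha_\nu$ and $\beta_\nu$ have mean $v(\nu)$. For nonnegative weights $\rho$ on $\X$ and $\sigma$ on $\Y$ with $\E_\nu[\rho\sigma]>0$, let $\nu^{\rho,\sigma}$ be the prior proportional to $\rho(x)\sigma(y)\nu(x,y)$. When a protocol is run on $\nu$, we write $\nu_\Pi$ for the posterior given the transcript; it is obtained by conditioning $\nu$ on a rectangle. We say that $\nu$ is \emph{settled} if $\E_\nu|\alpha_\nu-\beta_\nu|\le4\eps$.

We begin with the increment argument which underlies both \eqref{eq:old} and the pinning lemma \cite{Mon08,RT12} used in \cite{JSS22}, modified so that a chance of finishing also counts as progress.

\begin{lemma}\label{lem:pinning}
Let $\mathcal{P}$ be a class of priors closed under conditioning on rectangles, let $\mathcal{G}\subseteq\mathcal{P}$, and let $T\ge1$. Suppose that every $\nu\in\mathcal{P}$ admits a protocol, of some length $b\ge1$, such that
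\begin{equation}\label{eq:progress}
\Var(v(\nu_\Pi))+\P[\nu_\Pi\in\mathcal{G}]\ge b/T.
\end{equation}
Then for all $\mu\in\mathcal{P}$ and $\delta\in(0,1)$, there is a protocol of length $O(T\log(2/\delta))$ with $\P[\mu_\Pi\in\mathcal{G}]\ge1-\delta/2$.
\end{lemma}

\begin{proof}
Proceed in stages. At the start of a stage, stop if the current posterior lies in $\mathcal{G}$, and otherwise run the protocol provided for it. The means of the successive posteriors form a martingale in $[0,1]$, so the first terms in \eqref{eq:progress}, summed over all stages, have expectation at most $1/4$. Since we stop at most once, the sum of the second terms has expectation at most $1$. Hence the expected number of bits exchanged is at most $5T/4$, and we stop within $\lceil3T\rceil$ bits with probability at least $1/2$. If we have not stopped by then, we restart from the current posterior, which again lies in $\mathcal{P}$. It suffices to allow $\lceil\log_2(2/\delta)\rceil$ such runs.
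\end{proof}

If $\mathcal{G}$ consists of the settled priors in $\mathcal{P}$, then by Markov's inequality the protocol of Lemma~\ref{lem:pinning} achieves $(8\eps/\delta,\delta)$-agreement.

We next adapt the heavy and light decomposition of \cite{JSS22}. Call a pair $(x,y)$ \emph{$\kappa$-heavy} for $\nu$ if $\nu(x,y)>\kappa\min\{\nu(x),\nu(y)\}$. If heavy pairs are common, then one agent has a good chance of identifying the signal of the other.

\begin{lemma}\label{lem:heavy}
Let $\kappa,\gamma,\eps\in(0,1/2]$, and suppose that the $\kappa$-heavy pairs have $\nu$-mass at least $\gamma$. Then there is a protocol of length $O(\log(1/(\kappa\gamma\eps)))$ such that $\nu_\Pi$ is settled with probability at least $\gamma/4$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that the pairs with $\nu(x,y)>\kappa\nu(x)$ have mass at least $\gamma/2$. Let $H=\lceil4/(\kappa\gamma\eps)\rceil$ and let $h:\Y\to[H]$. Bob sends $h(y)$. Alice has at most $1/\kappa$ candidates $y'$ with $\nu(x,y')>\kappa\nu(x)$. If one of them satisfies $h(y')=h(y)$, she takes the first such $y'$ and sends a multiple $z$ of $\eps$ with $|f(x,y')-z|\le\eps/2$. Otherwise, she reports failure.

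Let $F$ be the event that she sends a number, so that $\P[F]\ge\gamma/2$ for every $h$. For a uniformly random $h$, she selects some $y'\ne y$ with probability at most $1/(\kappa H)$. Fix an $h$ for which this bound holds. Then
\[\E[|f-z|\one_F]\le\frac{\eps}{2}\P[F]+\frac{1}{\kappa H}\le\eps\P[F].\]
By Markov's inequality, at least half of the mass of $F$ lies on transcripts with $\E[|f-z|\mid\Pi]\le2\eps$. For these transcripts, $\nu_\Pi$ is settled, by Jensen's inequality and the triangle inequality.
\end{proof}

If heavy pairs are rare, then fractional rectangles can be rounded.

\begin{lemma}\label{lem:rounding}
Suppose that the $\kappa$-heavy pairs have $\nu$-mass at most $\gamma$. For $j\in[k]$, let $\rho_j:\X\to[0,1]$ and $\sigma_j:\Y\to[0,1]$ satisfy
\[\sum_j\rho_j\le1,\qquad p_j:=\E_\nu[\rho_j\sigma_j]>0,\qquad D(\nu^{\rho_j,\sigma_j})\le\eps.\]
Let $p=\sum_jp_j$, and assume that $2k(\sqrt\kappa+\gamma)\le p\eps$. Then there is a protocol of length $O(\log(k+1))$ such that $\nu_\Pi$ is settled with probability at least $p/2$.
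\end{lemma}

\begin{proof}
Form disjoint sets $A_1,\dots,A_k$ by placing each $x$ in $A_j$ with probability $\rho_j(x)$, independently over $x$. Independently, form each $B_j$ by including each $y$ with probability $\sigma_j(y)$, independently over $y$. Let
\[g_j(x,y):=\nu(x,y)\big(f(x,y)-v(\nu^{\rho_j,\sigma_j})\big),\qquad
e_j:=\sum_{x\in A_j}\Big|\sum_{y\in B_j}g_j(x,y)\Big|+\sum_{y\in B_j}\Big|\sum_{x\in A_j}g_j(x,y)\Big|.\]
By the triangle inequality, if $\nu(A_j\times B_j)>e_j/(4\eps)$, then $\nu$ conditioned on $A_j\times B_j$ is settled.

Fix $j$, and consider $Z_x:=\sum_yg_j(x,y)(\one_{B_j}(y)-\sigma_j(y))$. The terms coming from pairs which are not heavy are independent and centred, with total variance at most $\kappa\nu(x)^2$. Each remaining term is at most $\nu(x,y)$ in absolute value. Therefore $\sum_x\E|Z_x|\le\sqrt\kappa+\gamma$, and the same holds with the roles of $x$ and $y$ exchanged. It follows that
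\[\E e_j\le p_jD(\nu^{\rho_j,\sigma_j})+2(\sqrt\kappa+\gamma),\]
so that $\E\sum_je_j\le2p\eps$. Since $\E\,\nu(A_j\times B_j)=p_j$, there is an outcome with
\[\sum_j\Big(\nu(A_j\times B_j)-\frac{e_j}{4\eps}\Big)\ge\frac p2.\]
For this outcome, the settled rectangles $A_j\times B_j$ have total mass at least $p/2$. In the protocol, Alice names the set $A_j$ containing $x$, if there is one, and Bob says whether $y\in B_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

In Section~\ref{sec:general-key}, we show that if neither agent alone can move the mean of $f$ by much, then a reweighting by factors of at most $2^n$ makes the disagreement smaller still, by a factor of order $n$. In Section~\ref{sec:general-finish}, we show that this hypothesis can be arranged unless there is a cheap variance increment.

\subsection{Key estimate}\label{sec:general-key}
We use the following case of Sion's minimax theorem \cite{Sio58}: a continuous function on a product of two compact convex sets, which is quasiconcave in the first variable and quasiconvex in the second, has a saddle point. Games whose payoff is a ratio of bilinear forms, as below, go back to von Neumann \cite{vN45}.

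\begin{proposition}\label{prop:ratio}
Let $\nu$ be a prior and let $n\ge1$ be an integer. Suppose that $v(\nu^{\rho,1})\le u^+$ for all $\rho\in[1,2^n]^{\X}$, and that $v(\nu^{1,\sigma})\ge u^-$ for all $\sigma\in[1,2^n]^{\Y}$. Then there are $\rho:\X\to[0,1]$ and $\sigma:\Y\to[0,1]$ such that
\[\E_\nu[\rho\sigma]\ge2^{1-n}\qquad\text{and}\qquad D(\nu^{\rho,\sigma})\le\frac{4(u^+-u^-)}{n}.\]
\end{proposition}

\begin{proof}
Write $v(\rho,\sigma):=v(\nu^{\rho,\sigma})=\E_\nu[\rho\sigma f]/\E_\nu[\rho\sigma]$. For $0\le i\le n$, consider the game in which Alice chooses $\rho\in[1,2^i]^{\X}$ to maximise $v(\rho,\sigma)$, and Bob chooses $\sigma\in[1,2^{n-i}]^{\Y}$ to minimise it. In each variable, the payoff is a ratio of linear functions with positive denominator, so it is both quasiconvex and quasiconcave. Hence game $i$ has a saddle point $(\rho_i,\sigma_i)$. Denoting its value by $U_i$, we have
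\[v(\rho,\sigma_i)\le U_i\le v(\rho_i,\sigma)\]
for all $\rho$ and $\sigma$ allowed in game $i$. Since $\sigma_n=1$ and $\rho_0=1$, we have $U_n\le u^+$ and $U_0\ge u^-$. We may therefore fix $0\le i<n$ with $U_{i+1}-U_i\le(u^+-u^-)/n$.

We pair Alice's strategy from game $i$ with Bob's strategy from game $i+1$. Let $\nu'=\nu^{\rho_i,\sigma_{i+1}}$, and write $v',\alpha',\beta'$ for $v(\nu'),\alpha_{\nu'},\beta_{\nu'}$. The weight $\rho^+:=\rho_i(1+\one[\alpha'>v'])$ is allowed in game $i+1$, so
\[U_{i+1}\ge v(\rho^+,\sigma_{i+1})=v'+\frac{\E_{\nu'}(\alpha'-v')_+}{1+\nu'(\alpha'>v')}\ge v'+\frac14\E_{\nu'}|\alpha'-v'|.\]
Similarly, $\sigma^+:=\sigma_{i+1}(1+\one[\beta'<v'])$ is allowed in game $i$, so
\[U_i\le v(\rho_i,\sigma^+)\le v'-\frac14\E_{\nu'}|\beta'-v'|.\]
Subtracting gives $D(\nu')\le4(U_{i+1}-U_i)$. We conclude by taking $\rho=2^{-i}\rho_i$ and $\sigma=2^{i+1-n}\sigma_{i+1}$.
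\end{proof}

\subsection{Finishing the proof}\label{sec:general-finish}
To obtain the hypothesis of Proposition~\ref{prop:ratio}, we repeatedly delete signals whose expectations are atypical. If this removes too much mass, then $f$ is correlated with the outcome of a comparison of deletion times. We use the result of Nisan \cite{Nis93} that two $m$-bit integers can be compared by a public-coin protocol of length $O(\log m)$, with error probability at most $1/3$ on every input.

\begin{lemma}\label{lem:trim}
Let $\nu$ be a prior, let $v=v(\nu)$, and let $\Delta>0$ and $\gamma\in(0,1/20)$. At least one of the following holds, where $c>0$ is an absolute constant.
\begin{enumerate}
\item There is a protocol, of some length $b\ge1$, with $\Var(v(\nu_\Pi))\ge cb\Delta^2/\log\log(1/\gamma)$.
\item There is a rectangle $R$ with $\nu(R)\ge1/2$ such that $\nu':=\nu(\,\cdot\mid R)$ satisfies
\[\nu'(|\alpha_{\nu'}-v|>\Delta)+\nu'(|\beta_{\nu'}-v|>\Delta)\le\gamma.\]
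\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R=\X\times\Y$. Let $\alpha$ and $\beta$ be the expectations of the agents under $\nu$ conditioned on the current rectangle $R$, and consider the four subsets of $R$ defined by
\[\alpha>v+\Delta,\qquad\alpha<v-\Delta,\qquad\beta>v+\Delta,\qquad\beta<v-\Delta.\]
Each is a union of rows or a union of columns of $R$. If one of them has $\nu$-mass more than $\gamma/8$, delete its rows or columns from $R$ and repeat. Mark the deleted rows or columns with the sign $+1$ if their expectations were above $v$, and with $-1$ otherwise. The process stops after at most $8/\gamma$ rounds. If the final rectangle has mass at least $1/2$, then (2) holds, so suppose that it does not.

Let $\chi(x,y)$ be the sign of whichever of $x$ and $y$ was deleted first, and let $\chi(x,y)=0$ if neither was deleted. On the set of pairs removed in any one round, $(f-v)\chi$ has conditional mean at least $\Delta$. Hence
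\begin{equation}\label{eq:corr}
\E_\nu[(f-v)\chi]\ge\Delta/2.
\end{equation}
The agents can compute $\chi$ by exchanging their signs and comparing their deletion times, which have $O(\log(1/\gamma))$ bits. Let $\ell=\log\log(1/\gamma)$. By Nisan's protocol and majority voting, for each $j\ge1$ there is a public-coin protocol of length $O(j\ell)$ whose transcript and coins determine an output $\chi_j\in\{-1,0,1\}$ with $\P[\chi_j\ne\chi]\le2^{-j}$. Put $\chi_0=0$. Then $\psi_j:=\chi_j-\chi_{j-1}$ is the output of a public-coin protocol of length $O(j\ell)$, and $\E\psi_j^2=O(2^{-j})$.

Let $g$ be the supremum of $\Var(v(\nu_\Pi))/b$ over all deterministic protocols of all lengths $b\ge1$. Conditioning on the coins and applying the Cauchy--Schwarz inequality, we get
\[\E[(f-v)\psi_j]=\E[(v(\nu_\Pi)-v)\psi_j]=O\big(\sqrt{gj\ell\,2^{-j}}\big).\]
Summing over $j$ shows that $\E_\nu[(f-v)\chi]=O(\sqrt{g\ell})$. By \eqref{eq:corr}, we have $g=\Omega(\Delta^2/\ell)$, which gives (1).
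\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We apply Lemma~\ref{lem:pinning} to the class of all priors.

For the second bound, let $\mathcal{G}$ consist of the priors $\nu$ with $\nu(|\alpha_\nu-\beta_\nu|>\eps)\le\delta/2$, and apply Lemma~\ref{lem:trim} with $\Delta=\eps/2$ and $\gamma=\delta/2$. In case (2), the two-bit protocol testing whether $(x,y)\in R$ reaches $\mathcal{G}$ with probability at least $1/2$. Thus, in either case, \eqref{eq:progress} holds with $T=O(\eps^{-2}\log\log(1/\delta))$, as required.

For the first bound, let $\mathcal{G}$ be the class of settled priors. It suffices to verify \eqref{eq:progress} for all sufficiently small $\eps$ with
\[T=\frac{C\log\log(1/\eps)}{\eps^2\log^2(1/\eps)},\]
since we may then replace $\eps$ by $\eps\delta/8$. Let $n=\lfloor\frac14\log_2(1/\eps)\rfloor$ and $\Delta=\eps n/16$. Given $\nu$, apply Lemma~\ref{lem:trim} with this $\Delta$ and with $\gamma=\eps^2$. There are three cases.
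\begin{itemize}
\item Case I: conclusion (1) holds. Since $\Delta=\Omega(\eps\log(1/\eps))$, this gives \eqref{eq:progress} when $C$ is large enough.

\item Case II: the $\eps^3$-heavy pairs have mass at least $\eps^{3/2}$. By Lemma~\ref{lem:heavy}, a protocol of length $O(\log(1/\eps))$ reaches $\mathcal{G}$ with probability at least $\eps^{3/2}/4$. This gives \eqref{eq:progress}.

\item Case III: conclusion (2) holds, and the $\eps^3$-heavy pairs have mass less than $\eps^{3/2}$. For $\rho\in[1,2^n]^{\X}$, we have $\E_{\nu'}\rho\ge1$ and
\[\E_{\nu'}[\rho\cdot(\alpha_{\nu'}-v-\Delta)]\le2^n\eps^2\le\Delta.\]
Together with the corresponding bound for Bob, this shows that Proposition~\ref{prop:ratio} applies to $\nu'$ with $u^\pm=v\pm2\Delta$. Multiplying the resulting weights by the indicators of the sides of $R$, we obtain $[0,1]$-valued weights $\rho,\sigma$ with
\[D(\nu^{\rho,\sigma})\le16\Delta/n=\eps\qquad\text{and}\qquad\E_\nu[\rho\sigma]\ge2^{-n}\ge\eps^{1/4}.\]
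Since $4\eps^{3/2}\le\eps^{5/4}$, Lemma~\ref{lem:rounding} applies with $k=1$. It yields a protocol of length $O(1)$ which reaches $\mathcal{G}$ with probability at least $\eps^{1/4}/2$, and again \eqref{eq:progress} follows.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

Proposition~\ref{prop:ratio} does not lend itself to iteration: it assumes control of the tails of $\alpha_\nu$ and $\beta_\nu$, but returns only a bound on their mean deviations. For a product prior, the agents can discard signals altogether without losing control of the mass of the rectangle. This leads to a game whose conclusion has the same form as its hypothesis, which we analyse in Section~\ref{sec:product-key}. In Section~\ref{sec:product-finish}, we cover half of Alice's mass by the resulting rectangles, so that only Bob's side is left to chance.

\subsection{Key estimate}\label{sec:product-key}
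Define the \emph{width} of a prior $\nu$ by
\[w(\nu):=\min\{\max\alpha_\nu-\min\beta_\nu,\ \max\beta_\nu-\min\alpha_\nu\},\]
where the extrema are over signals of positive probability. Replacing $f$ by $1-f$ exchanges the two terms and leaves $D(\nu)$ unchanged. Since
\[D(\nu)=2\E_\nu(\alpha_\nu-v(\nu))_++2\E_\nu(v(\nu)-\beta_\nu)_+\le2(\max\alpha_\nu-\min\beta_\nu),\]
it follows that
\begin{equation}\label{eq:width}
D(\nu)\le2w(\nu).
\end{equation}
Given a product prior $P\times Q$ and $M,N\ge1$, let
\[V(M,N):=\max_{P'\le MP}\ \min_{Q'\le NQ}\ \E_{P'\times Q'}f,\]
where $P'$ and $Q'$ range over probability distributions and the inequalities are pointwise.

\begin{lemma}\label{lem:telescope}
For every $r>1$ and every integer $n\ge1$, there are probability distributions $P_i\le r^nP$ and $Q_i\le r^iQ$, for $i\in[n]$, such that
\[\sum_{i=1}^nw(P_i\times Q_i)\le\frac{r}{r-1}\big(V(r^n,1)-V(1,r^n)\big).\]
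\end{lemma}

\begin{proof}
Let $M,N\ge r$, and let $(P',Q')$ be a saddle point of the bilinear game defining $V:=V(M,N)$. Define $\alpha'(x)=\E_{Q'}f(x,\cdot)$ and $\beta'(y)=\E_{P'}f(\cdot,y)$ for all $x$ and $y$. Let $m$ be the minimum of $\alpha'$ on the support of $P'$, and let $m'$ be the maximum of $\beta'$ on the support of $Q'$.

Since $P'$ is a best response to $Q'$, we have $P'(x)=MP(x)$ whenever $\alpha'(x)>m$; otherwise, Alice could move some mass to $x$ from a point where $\alpha'=m$. Consequently, $V-m=M\E_P(\alpha'-m)_+$. Every probability distribution $P''\le(M/r)P$ therefore satisfies
\[\E_{P''}\alpha'\le m+\frac Mr\E_P(\alpha'-m)_+=m+\frac{V-m}{r},\]
so that $V-V(M/r,N)\ge(1-1/r)(V-m)$. The same argument for Bob gives $V(M,N/r)-V\ge(1-1/r)(m'-V)$. Adding these inequalities,
\[(1-1/r)\,w(P'\times Q')\le(1-1/r)(m'-m)\le V(M,N/r)-V(M/r,N).\]
Now take $(M,N)=(r^{n+1-i},r^i)$ and sum over $i\in[n]$. The right-hand side telescopes to $V(r^n,1)-V(1,r^n)$.
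\end{proof}

For the rest of the section, $\eps$ is sufficiently small and $L:=\log(1/\eps)$.

\begin{proposition}\label{prop:caps}
Let $\eps\le\eta\le1$, and suppose that $D(P\times Q)\le\eta$. Then there are probability distributions $P'$ and $Q'$ with
\[D(P'\times Q')\le\eps,\qquad P'\le e^{C_0L^3}P,\qquad Q'\le\frac{C_0L\eta}{\eps}\,Q,\]
where $C_0\ge1$ is an absolute constant.
\end{proposition}

\begin{proof}
Write $v,\alpha,\beta$ for the mean and the expectations under $P\times Q$. We have $V(2,1)-v\le2\E(\alpha-v)_+=\E|\alpha-v|$, and likewise $v-V(1,2)\le\E|\beta-v|$. Thus, Lemma~\ref{lem:telescope} with $r=2$ and $n=1$ gives a product prior of width at most $2\eta$, whose marginals are at most $2P$ and $2Q$.

We now reduce the width repeatedly. Let $r=1+1/L$ and $s=1-2/L$, and let $n$ be the least integer with $r^{sn}\ge L$. Note that $r^n\le rL^{1/s}=O(L)$. Suppose that the current prior has width $w$. After replacing $f$ by $1-f$ if necessary, the first term in the definition of the width equals $w$, and hence $V(r^n,1)-V(1,r^n)\le w$ for this prior. Lemma~\ref{lem:telescope} then gives $n$ product priors whose widths $w_i$ satisfy $\sum_iw_i\le(L+1)w$. On the other hand, since $r^s-1\le s/L$,
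\[\sum_{i=1}^nr^{-si}=\frac{1-r^{-sn}}{r^s-1}\ge\frac{L-1}{s}=\frac{L(L-1)}{L-2}\ge L+1.\]
Therefore $w_i\le r^{-si}w$ for some $i\in[n]$, and we pass to the corresponding prior. This multiplies the bound on Alice's marginal by $r^n$ and the bound on Bob's marginal by $r^i$.

Stop as soon as the width is at most $\eps/2$, so that $D\le\eps$ by \eqref{eq:width}. If no steps were needed, we are done. Otherwise, let $i_1,\dots,i_t$ be the chosen indices. The width exceeded $\eps/2$ before the last step, so
\[r^{s(i_1+\dots+i_{t-1})}\le4\eta/\eps.\]
In particular $t=O(L^2)$, and the total factor for Alice is $2r^{nt}=e^{O(L^3)}$. The total factor for Bob is
\[2r^{i_1+\dots+i_t}\le2r^n(4\eta/\eps)^{1/s}=O(L\eta/\eps),\]
where we used that $(4/\eps)^{1/s-1}=O(1)$.
\end{proof}

\subsection{Finishing the proof}\label{sec:product-finish}
We apply Lemma~\ref{lem:pinning} to the class of product priors, with $\mathcal{G}$ the settled ones. It suffices to verify \eqref{eq:progress} with $T=O(L^4\eps^{-2/3})$, since Theorem~\ref{thm:product} then follows on replacing $\eps$ by $\eps\delta/8$. Set
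\[\eta=\eps^{1/3},\qquad M=e^{C_0L^3},\qquad N=C_0L\eps^{-2/3},\qquad\kappa=\Big(\frac{\eps}{8MN}\Big)^2.\]

Let $\nu=P\times Q$. A pair in its support is $(\kappa/2)$-heavy exactly when $\max\{P(x),Q(y)\}>\kappa/2$. If such pairs have mass at least $1/2$, then Lemma~\ref{lem:heavy} gives a protocol of length $O(L^3)$ which reaches $\mathcal{G}$ with probability at least $1/8$, and \eqref{eq:progress} holds. Otherwise, the remaining pairs form a rectangle of mass at least $1/2$, and after conditioning on this rectangle there are no $\kappa$-heavy pairs. Testing membership in it costs two bits and loses at most a factor of $2$ on the left-hand side of \eqref{eq:progress}. We may therefore assume that $\nu$ has no $\kappa$-heavy pairs.

We build a fractional partition of $\X$ greedily. Let $\rho:\X\to[0,1]$ denote the unused weight, initially equal to $1$. As long as $\E_P\rho\ge1/2$ and $D(\nu^{\rho,1})\le\eta$, apply Proposition~\ref{prop:caps} to $\nu^{\rho,1}$ to obtain $P'$ and $Q'$, and define the next pair of weights on the supports of $P$ and $Q$ by
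\[\rho_j(x):=\frac{\E_P\rho}{M}\cdot\frac{P'(x)}{P(x)}\le\rho(x),\qquad\sigma_j(y):=\frac{Q'(y)}{NQ(y)}\le1.\]
Then subtract $\rho_j$ from $\rho$. We have $\nu^{\rho_j,\sigma_j}=P'\times Q'$, as well as $\E_P\rho_j\ge1/(2M)$ and $\E_Q\sigma_j=1/N$. In particular, the process stops after $k\le2M$ steps, for one of two reasons.
\begin{itemize}
\item Case I: $\E_P\rho<1/2$. Then $p=\sum_j\E_\nu[\rho_j\sigma_j]\ge1/(2N)$, so that $2k\sqrt\kappa\le p\eps$. By Lemma~\ref{lem:rounding} with $\gamma=0$, a protocol of length $O(L^3)$ reaches $\mathcal{G}$ with probability at least $1/(4N)$. This gives \eqref{eq:progress} with $T=O(L^3N)$.

\item Case II: $\E_P\rho\ge1/2$ and $\nu':=\nu^{\rho,1}$ satisfies $D(\nu')>\eta$. Let $v=v(\nu)$. Since
\[D(\nu')\le2\E_{\nu'}|\alpha_{\nu'}-v|+2\E_{\nu'}|\beta_{\nu'}-v|,\]
one of these two expectations exceeds $\eta/4$. Taking $(\xi,\theta)$ to be $(\rho\sgn(\alpha_{\nu'}-v),1)$ or $(\rho,\sgn(\beta_{\nu'}-v))$ accordingly, we obtain $[-1,1]$-valued functions with
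\[\E_\nu[\xi(x)\theta(y)(f-v)]\ge\eta/8.\]
By bilinearity, the same inequality holds for some $\{\pm1\}$-valued $\xi$ and $\theta$. If the agents exchange $\xi(x)$ and $\theta(y)$, then $\Var(v(\nu_\Pi))\ge\eta^2/64$ by the Cauchy--Schwarz inequality. This gives \eqref{eq:progress} with $T=O(\eta^{-2})$.
\end{itemize}
Both $L^3N$ and $\eta^{-2}$ are $O(L^4\eps^{-2/3})$, which completes the proof of Theorem~\ref{thm:product}.\qed

\end{document}
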